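\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{setup}[equation]{Set-up}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\sto}{\xrightarrow{\sim}}
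\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}

\title{\large\textbf{A Short Proof of the Tate Conjecture for Squares of\\ K3 Surfaces over Finite Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito--Ito--Koshikawa, and later Yang, proved the Tate conjecture for the square of a K3 surface over a finite field. In odd characteristic, we deduce it from the case of divisors and the semisimplicity of Frobenius with no further use of abelian varieties, Shimura varieties or reductive groups. Moduli of twisted sheaves and Tate's limit argument produce operators of rank one, and a slope argument together with Chebotarev's theorem shows that these are enough.
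\end{abstract}

\section{Introduction}

This note is about the algebraic self-correspondences of a K3 surface $X$ over a finite field $\IF_q$ of characteristic $p$. Put $k=\bar{\IF}_q$ and $\bar X=X_k$, and write $F$ for the geometric Frobenius. The ring of correspondences $\CH^2(X\times X)_\IQ$ acts on the $\ell$-adic cohomology of $\bar X$ for each prime $\ell\neq p$, and on the rational crystalline cohomology of $X$. Its quotient by the ideal of elements acting as zero in all of these theories is the endomorphism ring $\End(\fh(X))$ of the homological motive of $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface over $\IF_q$, with $q$ odd. For each prime $\ell\ne p$, the realization map
$$\End(\fh(X))\otimes\IQ_\ell\longrightarrow \End_F\big(\HH^*(\bar X,\IQ_\ell)\big)$$
is bijective. Moreover, numerical equivalence on $\CH^2(X\times X)_\IQ$ agrees with homological equivalence for each of the above theories.
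\end{theorem}

For $p\ge5$ the first assertion is \cite[Thm~1.1]{Yang}. The version for groups is a formal consequence. Let $I$ be the $\IQ$-group of elements $a$ of $\End(\fh^2(X))$ with ${}^ta\,a=1$ and $\det a=1$, where ${}^ta$ is the transposed correspondence.

\begin{corollary}\label{cor:group}
The group $I$ is reductive, and $I\otimes\IQ_\ell$ is the centralizer of $F$ in $\mathrm{SO}(\HH^2(\bar X,\IQ_\ell(1)))$ for each $\ell\neq p$.
\end{corollary}

As in \cite{Yang}, two theorems about the surface $X$ itself are taken as known. Their proofs use the Kuga--Satake construction, but we need only their statements.
\begin{itemize}
\item[(I)] $F$ acts semisimply on $\HH^2(\bar X,\IQ_\ell)$ \cite{Del1,Del2}.
\item[(II)] $\Pic(X)\otimes\IQ_\ell=\HH^2(\bar X,\IQ_\ell(1))^{F=1}$ \cite[Thm~1]{MP}.
\end{itemize}

The proof has a geometric half and an algebraic half. In the first (\S\ref{sec:geom}) we start from a transcendental eigenvector $w$ of $F$. It determines a sequence of $F$-stable lattices $L_n$, the $\ell^n$-neighbors of $\HH^2(\bar X,\IZ_\ell(1))$ in the direction of $w$. Each $L_n$ is the cohomology of a moduli space $Y_n$ of twisted sheaves on $\bar X$. The $Y_n$ have projective models over $\IF_q$ of one fixed degree, so infinitely many of them are isomorphic. Tate's limit argument turns these isomorphisms into a $\IQ_\ell$-linear combination of correspondences whose image is the line $\IQ_\ell w$.

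This does not yet prove the theorem, because the algebra of upper triangular matrices also has every line as an image. The second half (\S\ref{sec:alg}) excludes such algebras. Let $D$ be the ring of transcendental correspondences modulo numerical equivalence. Since $h^{0,2}=1$, the crystalline slopes force $D$ to be a division algebra. The rank one operators show that almost every $\ell$-adic embedding of $\IQ(F)$ extends to the center of $D$, so this center is $\IQ(F)$ by Chebotarev's theorem. The algebra which the correspondences induce on an eigenspace of $F$ is therefore simple modulo its radical, and then it must be the full matrix algebra.

\begin{remark}
Ito--Ito--Koshikawa \cite{IIK} first proved the Tate conjecture for $X\times X$, in every characteristic. They construct CM liftings by means of integral models of Shimura varieties, and then apply theorems of Kisin and Buskin \cite{Buskin}. The preprints \cite{OAI} announce much stronger algebraicity theorems for complex K3 surfaces; we use none of these results.

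The closest work is Yang's proof \cite{Yang}, and the plan of running Tate's argument with twisted sheaves is taken from there. That proof uses the existence and Torelli theorems of Bragg--Yang \cite{BY} for compositions of twisted derived equivalences, and the finiteness of the set of all K3 surfaces over $\IF_q$. A theorem of Borel--Tits then yields a parabolic subgroup of the centralizer of $F$. To see that it is not a proper subgroup, Yang transfers isogenies to a Kuga--Satake abelian variety and back, and uses the positivity of the Rosati involution. Our main contribution is to replace the group theory and the whole Kuga--Satake step by Lem.~\ref{lem:linear}, Lem.~\ref{lem:division} and Chebotarev's theorem. In addition, each lattice we need is reached by a single moduli space, which lives over one fixed lifting of $X$. So the complex Torelli theorem and an elementary finiteness lemma suffice, and no result of \cite{IIK}, \cite{BY} or \cite{Yang} is used.

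Several other ideas are borrowed. The limit argument and the passage from one split prime to all primes are Tate's \cite{Tate}. The realization of cyclic isometries by twisted sheaves comes from \cite{Huy19,BY}, and Kneser neighbors of K3 surfaces are studied in \cite{Valloni}. Specializing the complex Torelli theorem follows \cite{LO}, and deducing finiteness from a line bundle of bounded degree follows \cite{LMS,Charles}. Lem.~\ref{lem:jannsen} is Jannsen's argument \cite{Jannsen}. Lem.~\ref{lem:division} adapts the known proof that the transcendental factor of the zeta function is a power of an irreducible polynomial \cite{YY,Taelman}. Chebotarev's theorem was used by Clozel \cite{Clozel} to compare numerical and homological equivalence on abelian varieties.
\end{remark}

\section{Neighbors of a K3 Surface}\label{sec:geom}

A map between the second cohomology groups of two surfaces is called \textbf{algebraic} if a codimension $2$ cycle with $\IQ$-coefficients on their product induces it. The inverse of an algebraic isometry is algebraic, since the transposed cycle induces it.

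\begin{setup}\label{setup:geom}
Let $X$ be a K3 surface of finite height over $\IF_q$, with $q$ odd and $\Pic X=\Pic\bar X$. Call a prime $\ell$ \textbf{good} if it does not divide $p\cdot\disc(\Pic X)$. Fix a good $\ell$ and put $L=\HH^2(\bar X,\IZ_\ell(1))$. Let $w\in L\smallsetminus\ell L$ be an eigenvector of $F$ with $(w,w)=0$ and $w\perp\Pic X$. For $n\ge1$ define
$$L_n:=\{y\in L:(y,w)\in\ell^n\IZ_\ell\}+\IZ_\ell\,\ell^{-n}w\ \subset\ L\otimes\IQ .$$
Since $F$ is an isometry of $L$ which multiplies $w$ by a unit, $FL_n=L_n$.
\end{setup}

\begin{theorem}\label{thm:neighbors}
There are K3 surfaces $Y_n$ over $k$ and algebraic isometries $\theta_n:\HH^2(\bar X,\IQ_\ell(1))\sto\HH^2(Y_n,\IQ_\ell(1))$ with $\theta_n(L_n)=\HH^2(Y_n,\IZ_\ell(1))$, such that the $Y_n$ fall into finitely many isomorphism classes.
\end{theorem}

The proof takes up this section. Because $X$ has finite height, it has a smooth projective lifting over $W(\IF_q)$ to which all its line bundles extend \cite[Cor.~4.2]{LM}. Let $\cX$ be the base change of this lifting to $W=W(k)$. Identify an algebraic closure of $W[1/p]$ with $\IC$, and put $S=\cX_\IC$ and $\Lambda=\HH^2(S,\IZ)$. We suppress Tate twists in Betti cohomology. Smooth and proper base change gives $\Lambda\otimes\IZ_\ell=L$. Specialization of line bundles is injective, so $\Pic S=\Pic X$.

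\subsection{Existence}\label{sec:existence}
We recall two standard results on moduli of twisted sheaves. The first concerns families (compare \cite[\S3.4]{LMS}).

\begin{lemma}\label{lem:moduli}
Let $r$ be prime to $p$, and let $\shG\to\cX$ be a $\mu_r$-gerbe whose Brauer class has order $r$ on both geometric fibers. The torsion free $\shG$-twisted sheaves $\shE$ of rank $r$ with trivial determinant and $\chi(\shE,\shE)=0$ have a moduli space $\cY$ which is smooth and projective over $W$.
\end{lemma}
\begin{proof}
On a geometric fiber, the rank of a twisted sheaf kills the Brauer class, so it is a multiple of $r$. Hence a torsion free twisted sheaf of rank $r$ has no subsheaf of intermediate rank, and is stable for every polarization.

We now quote the general theory of twisted sheaves on a relative surface \cite{Lie1}, summarized in \cite[\S3.2]{Lie2}. The stable sheaves of rank $r$ with fixed determinant and numerical invariants form a $\mu_r$-gerbe over their moduli space. This space is quasi-projective (\cite[Thm~2.1, Rmk~2.1]{Yos}, or \cite[Thm~1.1]{Langer} applied to an Azumaya algebra). It is proper when there are no strictly semistable sheaves, as is the case here. Finally, since $r$ is invertible, the obstructions to deforming $\shE$ with its determinant lie in the kernel of $\tr:\Ext^2(\shE,\shE)\to\HH^2(\mathcal O)$. On a K3 surface this map is Serre dual to $\HH^0(\mathcal O)\to\Hom(\shE,\shE)$, which is bijective for stable $\shE$. So $\cY$ is smooth over $W$.
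\end{proof}

The second is Yoshioka's twisted form of Mukai's theorem over $\IC$. Let $b\in\Lambda$, and let $\shG\to S$ be the $\mu_r$-gerbe with class $b$ modulo $r$. Give $\HH^*(S,\IQ)$ the Mukai pairing $\langle(a,y,c),(a',y',c')\rangle=(y,y')-ac'-a'c$. A twisted sheaf has a Mukai vector $v(\shE)=\mathrm{ch}(\shE)\sqrt{\mathrm{td}_S}$ in $\HH^*(\shG,\IQ)=\HH^*(S,\IQ)$. It satisfies $\langle v(\shE),v(\shE)\rangle=-\chi(\shE,\shE)$ and lies in the lattice $\widetilde\Lambda:=e^{-b/r}\,\HH^*(S,\IZ)$. (The opposite sign convention replaces $b$ by $-b$, which does not affect \eqref{eq:neighbor} below.)

\begin{theorem}[{\cite[Thms~3.16, 3.19]{Yos}}]\label{thm:yoshioka}
Let $v\in\widetilde\Lambda$ be a primitive isotropic vector of positive rank whose degree $2$ component lies in $\Pic(S)_\IQ$. For a general polarization, the moduli space $M$ of stable twisted sheaves with Mukai vector $v$ is a K3 surface. The Mukai vector of a quasi-universal sheaf, which is an algebraic class on $S\times M$, induces an isometry $(v^\perp\cap\widetilde\Lambda)/\IZ v\sto\HH^2(M,\IZ)$.
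\end{theorem}

Fix $n$ and put $r=\ell^n$. Let $\shG\to\cX$ be the gerbe given by the class of $w$ in $L/rL=\HH^2(\cX,\mu_r)$. As $\ell$ is good, $L$ is the direct sum of $\Pic(X)\otimes\IZ_\ell$ and its orthogonal complement, and $w$ is a primitive vector of the latter. By the Kummer sequence, the Brauer class of $\shG$ has order $r$ on both geometric fibers. Let $\cY$ be given by Lem.~\ref{lem:moduli}, and put
$$Y_n:=\cY_k,\qquad M:=\cY_\IC .$$

Choose $b\in\Lambda$ with $b\equiv w \pmod{r^2L}$. Since $(w,w)=0$ and $\Lambda$ is even, $(b,b)\in2r^2\IZ$. The sheaves parametrized by $M$ are exactly the torsion free ones with Mukai vector
$$v=(r,0,0)=e^{-b/r}\Big(r,\ b,\ \frac{(b,b)}{2r}\Big).$$
This vector is isotropic, and it is primitive in $\widetilde\Lambda$ because $\ell\nmid b$. So Thm~\ref{thm:yoshioka} applies to $M$. The space $v^\perp$ consists of the vectors with last component zero, so the middle component gives an isometry $v^\perp/\IQ v=\HH^2(S,\IQ)$. The elements of $\widetilde\Lambda$ are the vectors
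$$\Big(a,\ \ y-\frac{ab}{r},\ \ c-\frac{(y,b)}{r}+a\,\frac{(b,b)}{2r^2}\Big),\qquad a,c\in\IZ,\ y\in\Lambda .$$
Given $a$ and $y$, the last component vanishes for some $c$ if and only if $r\mid(y,b)$. We thus obtain an algebraic isometry $\theta:\HH^2(S,\IQ)\sto\HH^2(M,\IQ)$ which maps
\begin{equation}\label{eq:neighbor}
\Lambda_n:=\{y\in\Lambda:(y,b)\in r\IZ\}+\IZ\,b/r
\end{equation}
onto $\HH^2(M,\IZ)$. By the choice of $b$,
\begin{equation}\label{eq:local}
\Lambda_n\otimes\IZ_\ell=L_n,\qquad \Lambda_n[1/\ell]=\Lambda[1/\ell],\qquad \Pic S\subset\Lambda_n .
\end{equation}

The surface $Y_n$ is a smooth specialization of $M$. It is therefore connected, with trivial canonical bundle and $\chi(\mathcal O)=2$, so it is a K3 surface. Specializing a cycle which induces $\theta$, we get the required $\theta_n$.

\subsection{Frobenius Descent}
Let $\sigma$ denote the $q$-th power map of $k$, its lift to $W$, and a fixed extension of that lift to an automorphism of $\IC$. A superscript $\sigma$ denotes base change along $\sigma$. Fix an ample class $h\in\Pic X$ and write $(h,h)=2d$. By \eqref{eq:local}, $\theta(h)$ is an integral Hodge class, so it lies in $\Pic M$. Let $h_n\in\Pic Y_n$ be its specialization. Then $(h_n,h_n)=2d$ for all $n$.

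\begin{lemma}\label{lem:descent}
The pairs $(Y_n^\sigma,h_n^\sigma)$ and $(Y_n,h_n)$ are isomorphic over $k$.
\end{lemma}
\begin{proof}
For a complex K3 surface $N$, base change gives an isometry $x\mapsto x^\sigma$ from $\HH^2(N,\widehat\IZ(1))$ to $\HH^2(N^\sigma,\widehat\IZ(1))$, compatibly with cycle classes. Since $\cX$ and its line bundles come from $W(\IF_q)$, we have $S^\sigma=S$, and $x\mapsto x^\sigma$ is an automorphism of $\Lambda\otimes\widehat\IZ$ which fixes $\Pic S$ pointwise. Its $\ell$-component is $F^{-1}$. By \eqref{eq:local} and the equality $FL_n=L_n$, it stabilizes $\Lambda_n\otimes\widehat\IZ$.

Conjugate a cycle inducing $\theta$ by $\sigma$. The result induces a map of Hodge structures $\theta^\sigma:\HH^2(S,\IQ)\to\HH^2(M^\sigma,\IQ)$, and $\theta^\sigma(x^\sigma)=\theta(x)^\sigma$ for all adelic classes $x$. It follows that $\theta^\sigma$ is an isometry which maps $\Lambda_n\otimes\widehat\IZ$ onto $\HH^2(M^\sigma,\widehat\IZ(1))$. Hence
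$$g:=\theta^\sigma\circ\theta^{-1}:\HH^2(M,\IZ)\sto\HH^2(M^\sigma,\IZ)$$
is an integral Hodge isometry. For $c\in\Pic M$, the class $\theta^{-1}(c)$ lies in $\Pic(S)_\IQ$ and is fixed by $\sigma$, so $g(c)=c^\sigma$. In particular $g$ preserves ampleness. By the global Torelli theorem \cite[Ch.~7, Thm~5.3]{Huy16}, $g=f^*$ for an isomorphism $f:M^\sigma\to M$.

The map $f$ is defined over a finite extension of $W[1/p]$, whose ring of integers $W'$ has residue field $k$. If $c$ is a relatively ample class on $\cY$, then $f^*c=c^\sigma$ is relatively ample on $\cY^\sigma$. By Matsusaka--Mumford \cite[Thm~2]{MM}, an isomorphism between the polarized generic fibers of two smooth polarized families over a discrete valuation ring extends to the families, provided the special fibers are not ruled. So $f$ extends to $\cY^\sigma_{W'}\sto\cY_{W'}$. As $f^*\theta(h)=\theta(h)^\sigma$, its special fiber is the desired isomorphism.
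\end{proof}

\subsection{Finiteness}
The next lemma completes the proof of Thm~\ref{thm:neighbors}.

\begin{lemma}\label{lem:finite}
Fix $d\geq1$. Up to isomorphism, only finitely many K3 surfaces $Y$ over $k$ carry a class $\xi\in\Pic Y$ with $(\xi,\xi)=2d$ and $(Y^\sigma,\xi^\sigma)\cong(Y,\xi)$.
\end{lemma}
\begin{proof}
The orbit of $\xi$ under the group generated by $-1$ and the reflections in $(-2)$-classes contains exactly one nef class (\cite[Prop.~1.10]{Ogus}, \cite[Ch.~8, \S2]{Huy16}). By uniqueness, the given isomorphism respects this class too, so we may assume that $\xi$ is nef. Since $p$ is odd, $|3\xi|$ maps $Y$ birationally onto a surface $Y'\subset\IP^{9d+1}_k$ of degree $18d$ \cite{SD}.

By hypothesis, $Y'^\sigma=gY'$ for some $g\in\mathrm{GL}_{9d+2}(k)$. Lang's theorem lets us write $g=(a^\sigma)^{-1}a$. Then $(aY')^\sigma=aY'$, so $aY'$ is defined over $\IF_q$. A variety of degree $18d$ is the zero set of the forms of degree $18d$ vanishing on it, so there are finitely many possibilities for $aY'$. Finally, birational K3 surfaces are isomorphic.
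\end{proof}

\section{The Algebra of Correspondences}\label{sec:alg}

\subsection{Operators of Rank One}
We write $\rad B$ for the Jacobson radical of a finite dimensional algebra $B$.

\begin{lemma}\label{lem:linear}
Let $U\ne0$ be a finite dimensional $\IQ_\ell$-vector space. Let $B\subset\End(U)$ be a unital subalgebra such that every line in $U$ is the image of an element of $B$.
\begin{itemize}
\item[\upshape(a)] The center of $B/\rad B$ has a $\IQ_\ell$-algebra homomorphism to $\IQ_\ell$.
\item[\upshape(b)] If $B/\rad B$ is simple, then $B=\End(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U'$ be a maximal proper $B$-submodule of $U$. Choose $u\in B$ whose image is a line not contained in $U'$. The radical kills the simple module $U/U'$, while $u$ acts on it with rank one. The center of $B/\rad B$ preserves the line $u(U/U')$, which gives (a).

For (b), note that $u\notin\rad B$. Hence $BuB+\rad B=B$, and so $BuB=B$. On the other hand, $uU'\subset uU\cap U'=0$. The annihilator of $U'$ is thus a two-sided ideal containing $u$, which forces $U'=0$. So $U$ is a simple $B$-module. An endomorphism commuting with $B$ preserves every line, so it is a scalar. The density theorem now gives $B=\End(U)$.
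\end{proof}

\subsection{Numerical Equivalence and Slopes}\label{sec:slopes}
For the rest of \S\ref{sec:alg}, let $X$ be as in Thm~\ref{thm:main}, put $V_\ell=\HH^2(\bar X,\IQ_\ell(1))$, and assume:
\begin{equation}\label{eq:neat}
\text{the eigenvalues of $F$ on $V_\ell$ generate a torsion free subgroup of $\bar\IQ^\times$.}
\end{equation}
This condition is independent of $\ell$, and it holds after a finite extension of $\IF_q$. It implies that $F$, which has finite order on $\Pic\bar X$, acts trivially there. Hence $\Pic X=\Pic\bar X$.

Let $o$ be a zero-cycle of degree one on $X$ with $\IQ$-coefficients, and let $(c_i)$, $(c_i^\vee)$ be dual bases of $\Pic(X)_\IQ$. The projector $\Delta-o\times X-X\times o-\sum c_i\times c_i^\vee$ defines the transcendental motive $\ft$. Put $A=\End(\ft)$. The realizations of $\ft(1)$ are the orthogonal complements of $\Pic X$,
$$T_\ell\subset V_\ell\quad(\ell\neq p),\qquad T_p\subset\HH^2_{\mathrm{cris}}(X/W(\IF_q))[1/p](1).$$
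A correspondence and its transpose both preserve the span of the divisor classes, so they preserve its orthogonal complement. Thus
\begin{equation}\label{eq:split}
\End(\fh(X))=\IQ\times\End(\Pic(X)_\IQ)\times A\times\IQ .
\end{equation}
By (I), (II) and \eqref{eq:neat}, no eigenvalue of $F$ on $T_\ell$ is a root of unity. We assume $\ft\ne0$ until the end of \S\ref{sec:alg}.

Let $\pi\in A$ be induced by $q^{-1}$ times the graph of the Frobenius endomorphism of $X$. It is central, and it acts as $F$ on $T_\ell$. By the Lefschetz formula, the trace of $a\in A$ on any realization is an intersection number. It is therefore a rational number $\tr(a)$ which does not depend on the realization. The ideal of numerically trivial elements is
$$J=\{a\in A:\tr(aa')=0\text{ for all }a'\in A\}.$$
Put $D=A/J$. For $\ell\ne p$, let $A_\ell$ be the $\IQ_\ell$-span of the image of $A$ in $\End(T_\ell)$.

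\begin{lemma}[Jannsen]\label{lem:jannsen}
The elements of $J$ are nilpotent, $D$ is a finite dimensional semisimple $\IQ$-algebra, and $A_\ell/\rad A_\ell=D\otimes\IQ_\ell$.
\end{lemma}
\begin{proof}
All positive powers of an element $a\in J$ have trace zero. So $a^{22}$ vanishes in every realization, and hence in $A$. If $a_1,\dots,a_s\in A$ span $A_\ell$, then $a\mapsto(\tr(aa_i))_i$ embeds $D$ in $\IQ^s$. If $a\in A$ maps into $\rad D$, then every $aa'$ is nilpotent, so $a\in J$. Thus $D$ is semisimple.

The surjection $A\otimes\IQ_\ell\to A_\ell$ respects the trace forms, and the form on the source has kernel $J\otimes\IQ_\ell$. So the semisimple algebra $D\otimes\IQ_\ell$ is the quotient of $A_\ell$ by the kernel of its trace form. As before, this kernel is a nil ideal, so it is the radical.
\end{proof}

\begin{lemma}\label{lem:division}
The surface $X$ has finite height, and $D$ is a division algebra.
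\end{lemma}
\begin{proof}
Let $\epsilon\in A$ be a nonzero idempotent. The characteristic polynomial $P$ of $\pi$ on the image of $\epsilon$ is determined by the numbers $\tr(\epsilon\pi^m)$ for $m\geq 0$. So $P$ lies in $\IQ[t]$, is the same in every realization, and is not constant. Its roots have all complex absolute values equal to $1$, are integral over $\IZ[1/p]$, and are not roots of unity. By Kronecker's theorem they are not algebraic integers. Hence $P$ has a root of negative valuation in $\bar\IQ_p$.

The valuations of the roots of $P$, normalized so that $q$ has valuation $1$, are the slopes of the isocrystal $\epsilon T_p$. Newton polygons have integral vertices, so the negative slopes of $\epsilon T_p$, counted with multiplicity, add up to an integer $\le-1$. Taking $\epsilon=1$ shows that $X$ is not supersingular, i.e., it has finite height.

The Newton polygon of $\HH^2_{\mathrm{cris}}$ lies on or above the Hodge polygon \cite[\S8]{BO}, so the negative slopes of $T_p$ add up to at least $-h^{0,2}=-1$. Therefore $\epsilon$ and $1-\epsilon$ cannot both be nonzero. Idempotents lift modulo the nil ideal $J$, so the semisimple algebra $D$ has no idempotents other than $0$ and $1$. It is thus a division algebra.
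\end{proof}

Let $Z$ be the center of $D$, which is a number field. Let $\bar\pi\in Z$ be the image of $\pi$, let $Q$ be its minimal polynomial, and put $E=\IQ(\bar\pi)\subset Z$. Since $Q(\pi)\in J$ is nilpotent, the characteristic polynomial of $\pi$ in every realization is $Q^e$ for one integer $e\ge1$.

\subsection{Tate's Argument}
We now bring in the surfaces $Y_n$.

\begin{lemma}\label{lem:tate}
Let $\ell$ be a good prime, and let $U\subset T_\ell$ be the eigenspace of an eigenvalue $\alpha\in\IQ_\ell$ of $F$. For each nonzero $w\in U$ there is $u\in A_\ell$ with $u(U)=\IQ_\ell w$.
\end{lemma}
\begin{proof}
Scale $w$ so that it is primitive in $L=\HH^2(\bar X,\IZ_\ell(1))$. We have $(w,w)=\alpha^2(w,w)$ and $\alpha^2\ne1$, so $w$ is isotropic and we are in Set-up~\ref{setup:geom}. By Thm~\ref{thm:neighbors}, there is an $m$ such that $Y_n\cong Y_m$ for infinitely many $n$. For these $n$, identify $Y_n$ with $Y_m$ and put $g_n=\theta_n^{-1}\theta_m$. This is an algebraic automorphism of $V_\ell$ with $g_nL_m=L_n$.

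A cycle inducing $g_n$ is defined over a finite field, so $g_n$ commutes with some power $F^j$. By (I) and \eqref{eq:neat}, $F$ is a polynomial in $F^j$, so $g_n$ commutes with $F$. The average of the Galois conjugates of the cycle is then a cycle over $\IF_q$ which still induces $g_n$. Hence $g_n$ preserves $T_\ell$, and $g_n|_{T_\ell}\in A_\ell$.

Put $u_n=\ell^ng_n$. By the definition of $L_n$,
$$w\in u_n(L_m)\subset\IZ_\ell w+\ell^nL .$$
Choose $x_n\in L_m$ with $u_n(x_n)=w$. The pairs $(u_n,x_n)$ lie in the compact set $\Hom(L_m,L)\times L_m$, so a subsequence converges to a pair $(u,x)$. Then $u(x)=w$ and $u(L_m)\subset\IZ_\ell w$, so $u(V_\ell)=\IQ_\ell w$. Since $u$ commutes with $F$, it commutes with the projector onto the eigenspace $U$, and so $u(U)=\IQ_\ell w$. Finally, $u|_{T_\ell}\in A_\ell$ because the subspace $A_\ell$ is closed.
\end{proof}

\begin{theorem}\label{thm:dimension}
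We have $Z=E$ and $\dim_ED=e^2$.
\end{theorem}
\begin{proof}
Let $\ell$ be a good prime and $\lambda:E\to\IQ_\ell$ an embedding. By (I), the eigenspace $U\subset T_\ell$ of $\lambda(\bar\pi)$ has dimension $e$. The projector onto $U$ is a polynomial in $F$, so the image $B$ of $A_\ell$ in $\End(U)$ is a direct factor of $A_\ell$. Lem.~\ref{lem:jannsen} gives
$$B/\rad B=D\otimes_{E,\lambda}\IQ_\ell ,$$
an algebra with center $Z\otimes_{E,\lambda}\IQ_\ell$. By Lem.~\ref{lem:tate}, we may apply Lem.~\ref{lem:linear} to $B$. Part (a) says that $\lambda$ extends to an embedding $Z\to\IQ_\ell$.

The pairs $(\ell,\lambda)$ account for all but finitely many of the degree one primes of $E$, and these have density one. By Chebotarev's theorem, every element of the Galois group of a normal closure of $Z/E$ therefore fixes some $E$-embedding of $Z$. But a transitive permutation group on a finite set with more than one element contains an element without fixed points (Jordan's theorem, see \cite{Serre}). Hence $Z=E$.

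Now take any one pair $(\ell,\lambda)$. As $D$ is central simple over $E$, the algebra $B/\rad B$ is simple. Part (b) gives $B=\End(U)$, and so $\dim_ED=e^2$.
\end{proof}

\section{Conclusion of the Proof}

\begin{proof}[Proof of Thm~\ref{thm:main}]
Let $X'$ be the base change of $X$ to a finite extension of $\IF_q$, with Galois group $G$. Averaging cycles shows that $\End(\fh(X))=\End(\fh(X'))^G$. The realization map for $X'$ is $G$-equivariant, where a generator of $G$ acts on the target through conjugation by $F$. Numerical and homological triviality are unaffected by the extension. So the theorem for $X'$ implies the theorem for $X$, and we may assume \eqref{eq:neat}.

The four summands of $\HH^*(\bar X,\IQ_\ell)$ corresponding to \eqref{eq:split} have pairwise disjoint sets of Frobenius eigenvalues. Hence
$$\End_F\big(\HH^*(\bar X,\IQ_\ell)\big)=\IQ_\ell\times\End(\Pic(X)\otimes\IQ_\ell)\times\End_F(T_\ell)\times\IQ_\ell .$$
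Both assertions are clear for the factors of \eqref{eq:split} other than $A$. So we may assume $\ft\neq0$, and it remains to treat $A$.

By Thm~\ref{thm:dimension}, $D$ has dimension $s=e^2\deg Q$ over $\IQ$. Lift a basis of $D$ to elements $a_1,\dots,a_s\in A$. The matrix $(\tr(a_ia_j))$ is invertible, so the $a_i$ act by linearly independent operators on each realization $T$, including $T_p$. They commute with $\pi$. Since $\pi$ has characteristic polynomial $Q^e$, its commutant in $\End(T)$ has dimension at most $s$. Hence the $a_i$ form a basis of this commutant.

An element of $J$ commutes with $\pi$ and is orthogonal to every $a_i$, so it acts as zero on each $T$. Thus $J=0$, the $a_i$ form a basis of $A$, and $A\otimes\IQ_\ell\to\End_F(T_\ell)$ is bijective for every $\ell\ne p$. An element of $A$ which acts as zero on a single realization lies in $J$, so the second assertion follows as well.
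\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:group}]
Transposition is defined over $\IQ$, and so is the determinant, being a polynomial in the traces of powers. Under the isomorphism $\End(\fh^2(X))\otimes\IQ_\ell\cong\End_F(\HH^2(\bar X,\IQ_\ell(1)))$, transposition becomes the adjoint for the cup product. This identifies $I\otimes\IQ_\ell$ with the centralizer of $F$ in the special orthogonal group. That centralizer is reductive because $F$ is semisimple.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton Univ. Press, 1978.
\bibitem{BY} D.~Bragg and Z.~Yang, Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic, \emph{Algebra Number Theory} 17 (2023).
\bibitem{Buskin} N.~Buskin, Every rational Hodge isometry between two K3 surfaces is algebraic, \emph{J. reine angew. Math.} 755 (2019).
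\bibitem{Charles} F.~Charles, Birational boundedness for holomorphic symplectic varieties, Zarhin's trick for K3 surfaces, and the Tate conjecture, \emph{Ann. of Math.} 184 (2016).
\bibitem{Clozel} L.~Clozel, Equivalence num\'erique et \'equivalence cohomologique pour les vari\'et\'es ab\'eliennes sur les corps finis, \emph{Ann. of Math.} 150 (1999).
\bibitem{Del1} P.~Deligne, La conjecture de Weil pour les surfaces K3, \emph{Invent. Math.} 15 (1972).
\bibitem{Del2} P.~Deligne, Rel\`evement des surfaces K3 en caract\'eristique nulle, in \emph{Lecture Notes in Math.} 868, Springer, 1981.
\bibitem{Huy16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.
\bibitem{Huy19} D.~Huybrechts, Motives of isogenous K3 surfaces, \emph{Comment. Math. Helv.} 94 (2019).
\bibitem{IIK} K.~Ito, T.~Ito and T.~Koshikawa, CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture, \emph{Forum Math. Sigma} 9 (2021).
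\bibitem{Jannsen} U.~Jannsen, Motives, numerical equivalence, and semi-simplicity, \emph{Invent. Math.} 107 (1992).
\bibitem{Langer} A.~Langer, Semistable modules over Lie algebroids in positive characteristic, \emph{Doc. Math.} 19 (2014).
\bibitem{Lie1} M.~Lieblich, Moduli of twisted sheaves, \emph{Duke Math. J.} 138 (2007).
\bibitem{Lie2} M.~Lieblich, Twisted sheaves and the period-index problem, \emph{Compos. Math.} 144 (2008).
\bibitem{LM} M.~Lieblich and D.~Maulik, A note on the cone conjecture for K3 surfaces in positive characteristic, \emph{Math. Res. Lett.} 25 (2018).
\bibitem{LMS} M.~Lieblich, D.~Maulik and A.~Snowden, Finiteness of K3 surfaces and the Tate conjecture, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).
\bibitem{LO} M.~Lieblich and M.~Olsson, Fourier--Mukai partners of K3 surfaces in positive characteristic, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).
\bibitem{MP} K.~Madapusi Pera, The Tate conjecture for K3 surfaces in odd characteristic, \emph{Invent. Math.} 201 (2015).
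\bibitem{MM} T.~Matsusaka and D.~Mumford, Two fundamental theorems on deformations of polarized varieties, \emph{Amer. J. Math.} 86 (1964).
\bibitem{Ogus} A.~Ogus, A crystalline Torelli theorem for supersingular K3 surfaces, in \emph{Progr. Math.} 36, Birkh\"auser, 1983.
\bibitem{OAI} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for K3 surfaces} and \emph{The rational Hodge conjecture for products of K3 surfaces}, preprints, October 2026, github.com/openai/math.
\bibitem{SD} B.~Saint-Donat, Projective models of K-3 surfaces, \emph{Amer. J. Math.} 96 (1974).
\bibitem{Serre} J.-P.~Serre, On a theorem of Jordan, \emph{Bull. Amer. Math. Soc.} 40 (2003).
\bibitem{Taelman} L.~Taelman, K3 surfaces over finite fields with given $L$-function, \emph{Algebra Number Theory} 10 (2016).
\bibitem{Tate} J.~Tate, Endomorphisms of abelian varieties over finite fields, \emph{Invent. Math.} 2 (1966).
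\bibitem{Valloni} D.~Valloni, Neighbors and arithmetic of isogenous K3 surfaces, arXiv:2206.02560.
\bibitem{Yang} Z.~Yang, The Tate conjecture for motivic endomorphisms of K3 surfaces over finite fields, arXiv:2110.01350.
\bibitem{Yos} K.~Yoshioka, Moduli spaces of twisted sheaves on a projective variety, in \emph{Adv. Stud. Pure Math.} 45, Math. Soc. Japan, 2006.
\bibitem{YY} J.-D.~Yu and N.~Yui, K3 surfaces of finite height over finite fields, \emph{J. Math. Kyoto Univ.} 48 (2008).
\end{thebibliography}

\end{document}
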